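\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp stability for lattice width directions]{Sharp stability for lattice width directions and Minkowski's $3^d$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Draisma, McAllister and Nill proved that a convex body in $\R^d$ has at most $3^d-1$ lattice width directions, with equality only for regular lattice cross-polytopes. We show that every body with at least $\frac79 3^d$ such directions contains one of $d-1$ explicit cross-polytopes of the same lattice width. With at least $\frac{23}{27}3^d$ directions, this cross-polytope is the regular one. Both thresholds are best possible in every dimension $d\ge3$. We prove corresponding results for Minkowski's $3^d$-theorem and for kissing numbers of lattice packings, and a dimension-free Hausdorff stability estimate of optimal order.
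\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ and let $S\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. Put
\[
w(S,v)=\max_{x,y\in S}\ip{x-y}{v},\qquad w(S)=\min_{v\in\Z^d\setminus\{0\}}w(S,v).
\]
The number $w(S)$ is the \emph{lattice width} of $S$. The set $W(S)$ of minimizers is the set of \emph{lattice width directions}. Two bodies are \emph{equivalent} if they differ by an element of $\GL_d(\Z)$, a translation and a dilation. A \emph{regular lattice cross-polytope} is a body equivalent to $\conv\{\pm e_1,\dots,\pm e_d\}$. We call a convex body $K$ \emph{admissible} if $K=-K$ and $0$ is its only interior lattice point.

\subsection*{Known results}
Minkowski \cite{Min} proved that $|K\cap\Z^d|\le3^d$ for admissible $K$. Draisma, McAllister and Nill \cite{DMN} showed that equality holds only for unimodular images of $[-1,1]^d$. They deduced that $|W(S)|\le3^d-1$, with equality only for regular lattice cross-polytopes. The analogous bound for translative kissing numbers is due to Hadwiger, and its equality case to Groemer \cite{Gro}; see the survey \cite{Swa}.

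Minkowski's bound was extended to symmetric bodies with more interior lattice points by Betke, Henk and Wills \cite{BHW} and by Gonz\'alez Merino and Henze \cite{GH}. The latter proved $|K\cap\Z^d|\le3^{d-1}(|\operatorname{int}K\cap\Z^d|+2)$ and determined the equality cases. For admissible bodies this is again the theorem of \cite{DMN}. Codenotti and Freyer \cite{CF} call a body \emph{lattice reduced} if it properly contains no convex body of the same lattice width. They showed that every convex body contains a reduced one of the same lattice width, and that reduced bodies are polytopes with at most $2^{d+1}-2$ vertices.

To my knowledge, for $d\ge3$ the structure of $S$ has been described only when $|W(S)|$ is exactly $3^d-1$. There is no numerical gap below this value. Cutting off two opposite corners of the cube and taking the polar gives a body with $3^d-3$ width directions. We show that there is a structural gap, and we determine it exactly.

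\subsection*{New results}
For $0\le k\le d-1$ put $a_i=e_i$ for $i<d$ and $a_d=e_d+\frac12(e_1+\dots+e_k)$. Define
\[
X_k=\conv\{\pm a_1,\dots,\pm a_d\},\qquad P_k=X_k^\circ=\{x:|\ip{a_i}{x}|\le1\text{ for all }i\},
\]
where $^\circ$ denotes the polar. In the coordinates $y_i=\ip{a_i}{x}$, the lattice points of $P_k$ are given by
\begin{equation}\label{points}
y_1,\dots,y_{d-1}\in\{0,\pm1\},\qquad
y_d\in\begin{cases}\{0,\pm1\}&\text{if $y_1+\dots+y_k$ is even},\\ \{\pm\frac12\}&\text{otherwise.}\end{cases}
\end{equation}
So $P_k$ is admissible and $w(X_k)=2$. Exactly $E_k=(3^k+(-1)^k)/2$ vectors in $\{0,\pm1\}^k$ have even sum. Hence
\[
N_k:=|P_k\cap\Z^d|=|W(X_k)|+1=2\cdot3^{d-1}+E_k3^{d-1-k}=\frac{5+(-1/3)^k}{6}\,3^d .
\]
As far as they are defined, these numbers satisfy
\[
7\cdot3^{d-2}=N_1<N_3<N_5<\dots<N_4<N_2=23\cdot3^{d-3}<N_0=3^d .
\]
Let $I_d=\{0,1,\dots,d-1\}\setminus\{1\}$.

\begin{thm}\label{main}
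Let $S\subset\R^d$ be a convex body with $|W(S)|\ge7\cdot3^{d-2}$. After replacing $S$ by an equivalent body, we have $w(S)=2$ and $X_k\subseteq S$ for some $k\in I_d$. Moreover:
\begin{enumerate}
\item every convex body of lattice width $2$ contained in $S$ contains $X_k$;
\item $W(S)\subseteq W(X_k)$, so $|W(S)|\le N_k-1$. For even $k$, equality forces $S=X_k$.
\end{enumerate}
\end{thm}

The main theorem of \cite{DMN} is the case $|W(S)|\ge3^d-1$. That paper allows arbitrary $d$-dimensional sets, but nothing is lost here. One may pass to the closed convex hull, and an unbounded set has at most $3^{d-1}-1$ width directions \cite[\S2]{DMN}.

Theorem \ref{main} rests on the following strengthening of the $3^d$-theorem.

\begin{thm}\label{mink}
Let $K\subset\R^d$ be admissible with $|K\cap\Z^d|>7\cdot3^{d-2}$. Then there are $k\in I_d$ and $U\in\GL_d(\Z)$ such that $UP_k$ contains $K$, and indeed contains every admissible body that contains $K$.
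\end{thm}

In particular, an admissible body with more than $\frac{23}{27}3^d$ lattice points lies in a unimodular image of $[-1,1]^d$.

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item Let $d\ge3$ and $|W(S)|\ge23\cdot3^{d-3}-1$. Then $S$ contains a regular lattice cross-polytope of the same lattice width if and only if $S$ is not equivalent to $X_2$.
\item Up to equivalence, there are exactly $d-1$ lattice reduced bodies with at least $7\cdot3^{d-2}$ width directions, namely the $X_k$ with $k\in I_d$.
\item Suppose that in a lattice packing of a convex body $C$ each translate touches at least $7\cdot3^{d-2}$ others. Then $C$ lies in a parallelepiped that tiles $\R^d$ with the same lattice.
\end{enumerate}
\end{cor}

The threshold $7\cdot3^{d-2}$ cannot be lowered by one in any of these statements, in any dimension. With $7\cdot3^{d-2}-1$ width directions there are already uncountably many inequivalent reduced bodies that are not cross-polytopes (Example \ref{sharp}).

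A key step in the proof is a bound for subgroups.

\begin{thm}\label{sub}
Let $K\subset\R^d$ be admissible and let $\Gamma$ be a proper subgroup of $\Z^d$. Then $|K\cap\Gamma|\le5\cdot3^{d-2}$. If $K\cap\Z^d\subseteq\Gamma$, then $|K\cap\Gamma|\le3^{d-1}$.
\end{thm}

Both bounds are attained. For the first take $K=[-1,1]^d$ and $\Gamma=\{x:x_1+x_2\text{ even}\}$. For the second take $K=[-1,1]^{d-1}\times[-\frac12,\frac12]$ and $\Gamma=\Z^{d-1}\times\{0\}$.

We also prove two complements. The first measures the distance from $S$ to the cross-polytope. Let $B^d$ be the Euclidean unit ball.

\begin{thm}\label{metric}
Let $0<\varepsilon<\frac4{27}$ and $|W(S)|+1\ge(1-\varepsilon)3^d$. After replacing $S$ by an equivalent body of lattice width $2$, we have
\[
X_0\subseteq S\subseteq X_0+\frac{6}{\sqrt{\ln(1/\varepsilon)}}\,B^d .
\]
Among bounds independent of $d$, this is optimal up to the value of the constant.
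\end{thm}

The second applies when only an exponentially small fraction of the $3^d$ directions is present.

\begin{thm}\label{expo}
Let $n\ge1$ and $|W(S)|\ge2(3^n-1)^{d/n}$. Then there are $v_1,\dots,v_n\in W(S)$ such that $x\mapsto(\ip{x}{v_i})_{i\le n}$ maps $S$ onto a translate of $[0,w(S)]^n$.

Thus, for small $\varepsilon$ and large $d$, the condition $|W(S)|\ge(3-\varepsilon)^d$ forces such a projection with $n$ of order $\log(1/\varepsilon)$. This order is optimal.
\end{thm}

Reduction modulo $3$ is Minkowski's idea. Lemma \ref{step} refines the addition argument in Section~4 of the first arXiv version of \cite{DMN}, which assumes that every residue class is occupied. The new ingredients are Theorem \ref{sub} and an analysis of the nearly full planes of $(\Z/3\Z)^d$.

\section{Subgroups: proof of Theorem \ref{sub}}

In this section $\Lambda$ is any lattice of rank $d\ge1$. The body $K$ is admissible with respect to $\Lambda$ in the span of $\Lambda$, and $\|\cdot\|$ is the norm with unit ball $K$. So nonzero lattice vectors have norm at least $1$. We write $x\equiv y$ for $x-y\in3\Lambda$.

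\begin{lem}[Minkowski]\label{inj}
The points of a set $Y\subset\Lambda$ of diameter at most $2$ are pairwise incongruent. If $Y$ lies in an affine subspace of dimension $r$, then $|Y|\le3^r$.
\end{lem}

\begin{proof}
If $x\equiv y$ in $Y$, then $(x-y)/3$ is a lattice vector of norm less than $1$, so it is zero. For the second claim, $Y$ lies in a coset of a subgroup of rank at most $r$, which meets at most $3^r$ classes.
\end{proof}

We may therefore regard such a set as a subset of $\Lambda/3\Lambda$. For $v\in\Lambda\setminus3\Lambda$, a \emph{$v$-line} is a coset of $\{0,\pm v\}$ in $\Lambda/3\Lambda$. There are $3^{d-1}$ of them. Any two distinct points of a $v$-line can be labelled $x,x'$ so that $x'\equiv x+v$.

\begin{lem}\label{short}
Let $\Gamma$ be a proper subgroup of $\Lambda$. There are $v\in\Lambda\setminus(\Gamma\cup3\Lambda)$ and a linear form $f$ with $|f|\le1$ on $K$ that have the following property. If $x,x'\in\Gamma$, $\|x-x'\|\le2$ and $x'\equiv x+v$, then
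\[
\|v\|=f(v)=1\quad\text{and}\quad f(x-x')=2 .
\]
\end{lem}

\begin{proof}
Let $\rho\ge1$ be the least norm of a vector in $\Lambda\setminus\Gamma$. If $\rho>1$, let $v$ be any minimizer and put $f=0$. If $\rho=1$, choose a minimizer $v$ for which the smallest face $F$ of $K$ containing $v$ has the largest possible dimension. In this case take $f$ with $f(v)=1$ and $|f|\le1$ on $K$, so that $f=1$ on $F$. In both cases $v\notin3\Lambda$, since otherwise $v/3$ would be a shorter vector of $\Lambda\setminus\Gamma$.

Given $x,x'$ as in the statement, the lattice vector
\[
z=\frac{v+x-x'}3=\frac13\,v+\frac23\cdot\frac{x-x'}2
\]
is not in $\Gamma$, because $3z\notin\Gamma$. So $\rho\le\|z\|\le(\rho+2)/3$, which forces $\rho=\|z\|=1$. The smallest face of $K$ containing $z$ contains both $v$ and $(x-x')/2$. It therefore contains $F$, and it equals $F$ by the choice of $v$. Hence $f((x-x')/2)=1$.
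\end{proof}

\begin{lem}\label{twothirds}
Let $\Gamma,v$ be as in Lemma \ref{short}, and let $Y\subset\Gamma$ have diameter at most $2$. Then no $v$-line contains three points of $Y$. In particular $|Y|\le2\cdot3^{d-1}$.
\end{lem}

\begin{proof}
Three such points, ordered cyclically, would satisfy $f(x_0-x_1)=f(x_1-x_2)=f(x_2-x_0)=2$. But these three numbers sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Take $v,f$ from Lemma \ref{short} with $\Lambda=\Z^d$. If no $v$-line contains two points of $K\cap\Gamma$, then $|K\cap\Gamma|\le3^{d-1}$. Otherwise $\|v\|=f(v)=1$. Then $v\in K\setminus\Gamma$, so the second assertion is proved.

In the remaining case put $Y=\{x\in K\cap\Gamma:f(x)=1\}$. If $x,x'\in K\cap\Gamma$ and $x'\equiv x+v$, then $f(x-x')=2$, so $x\in Y$. Thus $Y$ is nonempty, and every $v$-line with two points of $K\cap\Gamma$ meets $Y$. No $v$-line has three such points, so
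\[
|K\cap\Gamma|\le3^{d-1}+|Y| .
\]
Fix $x_0\in Y$ and put $\Lambda_0=\Z^d\cap\ker f$ and $\Gamma_0=\Gamma\cap\ker f$. Since $v-x_0\in\Lambda_0\setminus\Gamma_0$, the subgroup $\Gamma_0$ is proper in $\Lambda_0$. The rank of $\Lambda_0$ lies between $1$ and $d-1$. Apply Lemma \ref{twothirds} in the span of $\Lambda_0$ to the set $Y-x_0\subset\Gamma_0$. This gives $|Y|\le2\cdot3^{d-2}$, and hence $|K\cap\Gamma|\le5\cdot3^{d-2}$.
\end{proof}

\section{Proof of Theorem \ref{mink}}

We first enlarge $K$, as in the standard theory of maximal lattice-free sets \cite{Lov}; compare also \cite{CF}.

\begin{lem}\label{sat}
Every admissible body $K$ lies in an admissible polytope
\[
P=\{x:|u_i(x)|\le1,\ i=1,\dots,m\},
\]
with linear forms $u_i$, for which there are $v_1,\dots,v_m\in\Z^d$ such that $u_i(v_i)=1$ and $|u_j(v_i)|<1$ for $j\ne i$.
\end{lem}

\begin{proof}
Take a symmetric cube containing $K$. For each of its nonzero lattice points $z$, intersect it with a symmetric slab that contains $K$ and does not have $z$ in its interior. The result is an admissible polytope containing $K$.

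Now treat its constraints $|u_i|\le1$ one at a time. Let $R$ be the polyhedron defined by the other current constraints. If $R$ has no nonzero interior lattice point, it has finite volume by Minkowski's convex body theorem, so it is bounded. In this case delete the constraint. Otherwise choose a nonzero lattice point $v_i\in\operatorname{int}R$ minimizing $t=|u_i(v_i)|$, with $u_i(v_i)=t$. The minimum exists because each set $R\cap\{|u_i|\le s\}$ is bounded, and $t\ge1$. Replace $u_i$ by $u_i/t$.

Each step preserves admissibility. Later steps only relax the other constraints, so they preserve the strict inequalities at $v_i$.
\end{proof}

For the rest of this section, fix such a $P$ for the body $K$ of Theorem \ref{mink}. Put $A=P\cap\Z^d$, so that
\begin{equation}\label{dense}
|A|>7\cdot3^{d-2}.
\end{equation}
Call $(u,v)$ a \emph{marked pair} if $u=\pm u_i$ for some $i$, and $v\in\Z^d$ satisfies $u(v)=1$ and $|u_j(v)|<1$ for all $j\ne i$. Thus $v$ is a lattice point in the relative interior of the facet $u=1$. A facet may have several such points. A $v$-line is \emph{full} if it contains three points of $A$.

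\begin{lem}\label{step}
Let $(u,v)$ be marked.
\begin{enumerate}
\item If $x,x'\in A$ and $x'\equiv x+v$, then either $x'=x+v$, or
\[
u(x)=1,\quad u(x')=-1,\quad x'=x+v-3z\ \text{ with $(u,z)$ marked}.
\]
In particular $u(x')-u(x)\in\{1,-2\}$.
\item The points of $A$ on a full $v$-line are $c-v,c,c+v$ for some $c$ with $u(c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The point $z=(v+x-x')/3$ lies in $A$. If $z\neq0$, it lies on the boundary of $P$. Any $\tilde u\in\{\pm u_1,\dots,\pm u_m\}$ with $\tilde u(z)=1$ satisfies $\tilde u(v)=\tilde u(x)=\tilde u(-x')=1$, and so $\tilde u=u$. This gives the second alternative.

(2) The three increments of $u$ around the line lie in $\{1,-2\}$ and sum to zero. So exactly one of the three steps is of the second kind in (1).
\end{proof}

\begin{lem}\label{pair}
Let $(u,v)$ and $(u',v')$ be marked, with $u'\ne\pm u$ and $u(v')\ne0$. Then $u(v')=\pm\frac12$ and $u'(v)=0$. If $u(v')=\frac12$, then $(u',v'-v)$ is also marked.
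\end{lem}

\begin{proof}
The points $0,\pm v,\pm v'$ of $A$ are distinct, so $v,v'$ are independent modulo $3$ by Lemma \ref{inj}. They are also independent over $\R$, since both lie on the boundary of $P$ and $v'\neq\pm v$. Call the $3^{d-2}$ cosets of their span in $(\Z/3\Z)^d$ \emph{planes}. In a plane, call the $v$-lines \emph{rows} and the $v'$-lines \emph{columns}.

By \eqref{dense}, some plane contains at least eight points of $A$. It has two full rows $R_1,R_2$ and two full columns $C_1,C_2$. Let $x_{ij}$ be the point of $A$ in $R_i\cap C_j$. By Lemma \ref{step}(2),
\[
x_{i2}-x_{i1}=s_iv,\qquad x_{2j}-x_{1j}=t_jv',\qquad s_i,t_j\in\{\pm1,\pm2\}.
\]
Computing $x_{22}-x_{11}$ in two ways gives $s_1=s_2=:s$ and $t_1=t_2=:t$. After relabelling, $s,t\in\{1,2\}$. Both $u$ and $u'$ take values in $\{0,\pm1\}$ at the four points $x_{ij}$. Therefore
\[
t\,u(v')\in\Z,\qquad s\,u'(v)\in\Z,\qquad s+t|u(v')|\le2 .
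\]
Since $0<|u(v')|<1$, we get $t=2$, $|u(v')|=\frac12$ and $s=1$. Then $u'(v)$ is an integer in $(-1,1)$, so it is zero.

Suppose $u(v')=\frac12$, and let $c_i$ be the middle point of $R_i$. We have $c_2-c_1\in2v'+\Z v$ and $u(c_2-c_1)=0$, so $c_2-c_1=2v'-v$. Hence $P$ contains
\[
\tfrac12\bigl((c_2-v)-(c_1+v)\bigr)=v'-\tfrac32v .
\]
This point lies in the facet $u'=1$, and $v'$ lies in the relative interior of that facet. So $v'-v=\frac13v'+\frac23(v'-\frac32v)$ lies in the relative interior too.
\end{proof}

Call a linear form \emph{integral} if it maps $\Z^d$ into $\Z$.

\begin{prop}\label{integral}
Under the hypotheses of Lemma \ref{pair}, the form $u'$ is integral.
\end{prop}

\begin{proof}
Replacing $(u,v)$ by $(-u,-v)$ if necessary, assume $u(v')=\frac12$. Put $v''=v'-v$, so that $(u',v'')$ is marked. We use the planes, rows and columns of the previous proof. Let $\Gamma=\{x\in\Z^d:u'(x)\in\Z\}$.

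\emph{Step 1: $u'$ is constant on the points of $A$ in a row.} By Lemma \ref{step}(1), two such points differ, up to sign, by $v$ or by $v-3z$ with $(u,z)$ marked. Lemma \ref{pair} applies to $(u,z)$ and $(u',v')$ as well. So $u'(z)=u'(v)=0$.

\emph{Step 2: no plane contains nine points of $A$.} All rows of such a plane would be full, so $u$ would be an integer at all nine points. But a full column contains two points differing by $v'$, and $u(v')=\frac12$.

\emph{Step 3: if a plane contains at least six points of $A$, they all lie in $\Gamma$.} Choose a row $R$ of the plane with at least two points of $A$, and let $\alpha$ be the value of $u'$ on them. Let $x'\in A$ lie in the row $R+\sigma v'$, where $\sigma=\pm1$. The classes of $x'-\sigma v'$ and $x'-\sigma v''$ are distinct elements of $R$, so one of them is represented in $A$. Lemma \ref{step}(1), for $(u',v')$ or $(u',v'')$, gives
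\[
u'(x')\in\alpha+\sigma+3\Z .
\]
So the occupied rows carry distinct values of $u'$, all in $(\alpha+\Z)\cap[-1,1]$.

Suppose $\alpha\notin\Z$. Then at most two rows are occupied, so exactly two are, and both are full. Choose $x,x'\in A$ in these rows with $x'\equiv x+v'$. Since $u'(x)\ne1$, Lemma \ref{step}(1) gives $x'=x+v'$, so $u(x')-u(x)=\frac12$. This is impossible because $u$ takes integer values on full rows. Hence $\alpha\in\Z$.

\emph{Step 4: counting.} By Steps 2 and 3, every plane $\Pi$ satisfies
\[
|A\cap\Pi|\le5+\tfrac38\,|A\cap\Gamma\cap\Pi| .
\]
If $\Gamma\ne\Z^d$, we sum over the planes and apply Theorem \ref{sub} to $P$. This gives
\[
|A|\le\Bigl(5+\frac{15}8\Bigr)3^{d-2}<7\cdot3^{d-2},
\]
contrary to \eqref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mink}]
Number the forms so that $u_1,\dots,u_r$ are integral and $u_{r+1},\dots,u_m$ are not. Let $i\ne j$. If $i\le r$, then $u_i(v_j)$ is an integer in $(-1,1)$, so it vanishes. If $j>r$, it vanishes by Proposition \ref{integral}. Thus
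\[
\bigl(u_i(v_j)\bigr)_{i,j}=\begin{pmatrix}\mathrm{Id}_r&0\\ L&\mathrm{Id}_{m-r}\end{pmatrix},
\]
where $L$ has entries in $\{0,\pm\frac12\}$ by Lemma \ref{pair}. So the $u_i$ are linearly independent. Since $P$ is bounded, $m=d$.

The $v_j$ form a basis of $\Z^d$. Indeed, by the triangular shape of the matrix, we can subtract an integer combination of them from any $z\in\Z^d$ so that $|u_i|\le\frac12$ for all $i$. The result is an interior lattice point of $P$, hence zero. In coordinates with respect to this basis,
\[
u_i=x_i\quad(i\le r),\qquad u_i=x_i+\ell_i(x_1,\dots,x_r)\quad(i>r).
\]
Let $k_i$ be the number of nonzero coefficients of $\ell_i$. They equal $\pm\frac12$, and $k_i\ge1$ because $u_i$ is not integral.

Let $\xi$ be uniform on $\{0,\pm1\}^r$ and put $\chi_i=(-1)^{2\ell_i(\xi)}$. Then $\E\chi_i=(-1/3)^{k_i}\le\frac19$. There are $(5+\chi_i)/2$ integers $x_i$ with $|x_i+\ell_i(\xi)|\le1$. If $d-r\ge2$, it follows that
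\[
\frac{|A|}{3^d}=\E\prod_{i>r}\frac{5+\chi_i}6\le\E\,\frac{(5+\chi_{d-1})(5+\chi_d)}{36}\le\frac{25+\frac{10}9+1}{36}=\frac{61}{81}<\frac79 .
\]
This contradicts \eqref{dense}, so $d-r\le1$. After permuting coordinates and changing signs, $P=P_k$ for some $k$. Finally $k\ne1$, again by \eqref{dense}.

It remains to show that every admissible $K'\supseteq K$ lies in $P$. Fix $i$. The number of $v_i$-lines containing three lattice points of $K$ is at least $|K\cap\Z^d|-2\cdot3^{d-1}>3^{d-2}$. By Lemma \ref{step}(2), there are therefore more than $3^{d-2}$ points $c\in A\cap\ker u_i$ with $v_i\pm c\in K$. By Lemma \ref{inj} they span $\ker u_i$.

Since $v_i\notin\operatorname{int}K'$, there is a linear form $f$ with $|f|\le1$ on $K'$ and $f(v_i)\ge1$. The inequalities $f(v_i\pm c)\le1$ give $f(v_i)=1$ and $f(c)=0$. So $f=u_i$. As $i$ was arbitrary, $K'\subseteq P$.
\end{proof}

\section{Width directions: proof of Theorem \ref{main}}

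Scale $S$ so that $w(S)=2$, and put
\begin{equation}\label{K}
K=\{v:w(S,v)\le2\}=\bigl(\tfrac12(S-S)\bigr)^\circ .
\end{equation}
This body is admissible, and $K\cap\Z^d=W(S)\cup\{0\}$. By Theorem \ref{mink} we may assume that $K\subseteq P_k$ with $k\in I_d$, and that $P_k$ contains every admissible body containing $K$. In particular $W(S)\subseteq W(X_k)$.

By polarity, $X_k\subseteq\frac12(S-S)$. So there are points $p_1,\dots,p_d$ with $p_i\pm a_i\in S$. We claim that they coincide.

We use the coordinates $y_i=\ip{a_i}{v}$ of \eqref{points}. If $v\in W(S)$ and $|y_i|=1$, then $\ip{p_i}{v}$ is the midpoint of the interval $\ip{S}{v}$. Hence
\begin{equation}\label{mid}
\ip{p_i-p_j}{v}=0\qquad\text{for all $v\in W(S)$ with }|y_i|=|y_j|=1 .
\end{equation}
We also use a simple observation. Suppose that in a finite set the coordinate $y_l$ ranges over two or three values independently of the other coordinates. Then a linear form that involves $y_l$ is nonzero on at least half of the set.

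\emph{The case $k=0$.} If $p_i\ne p_j$, then \eqref{mid} excludes from $K$ at least half of the $4\cdot3^{d-2}$ lattice points of $P_0$ with $|y_i|=|y_j|=1$. So $|K\cap\Z^d|\le7\cdot3^{d-2}$, a contradiction.

\emph{The case $k\ge2$.} Suppose first that $p_i\ne p_j$ with $i,j<d$. There are $4\cdot3^{d-3}$ vectors $(y_1,\dots,y_{d-1})\in\{0,\pm1\}^{d-1}$ with $|y_i|=|y_j|=1$. Each has at least two extensions to a lattice point of $P_k$. If the form $\ip{p_i-p_j}{\cdot}$ involves $y_d$, it is nonzero on at least one extension of each vector. Otherwise it is nonzero on all extensions of at least half of the vectors. In both cases
\[
|K\cap\Z^d|\le N_k-4\cdot3^{d-3}\le19\cdot3^{d-3},
\]
a contradiction. So $p_1=\dots=p_{d-1}$.

Suppose now that $p_d\ne p_1$, and let $\ip{p_d-p_1}{\cdot}$ involve $y_l$. Choose distinct $i,j\le k$, with $l\in\{i,j\}$ if $l\le k$. Let $T$ be the set of lattice points of $P_k$ with $|y_i|=|y_j|=|y_d|=1$. By \eqref{points}, the only further restriction is that the other $k-2$ of the first $k$ coordinates have even sum. So $|T|=8E_{k-2}3^{d-1-k}$, and the observation applies to $T$ and $y_l$. By \eqref{mid}, at least half of $T$ lies outside $K$. Since
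\[
E_k-4E_{k-2}=\tfrac12\bigl(5\cdot3^{k-2}-3(-1)^k\bigr)\le3^{k-1}\qquad(k\ge2),
\]
we obtain
\[
|K\cap\Z^d|\le2\cdot3^{d-1}+(E_k-4E_{k-2})3^{d-1-k}\le7\cdot3^{d-2}.
\]
This contradiction proves the claim.

Translate $S$ so that all $p_i$ are $0$. Then $X_k\subseteq S$. Since $W(S)\subseteq W(X_k)$, we have
\begin{equation}\label{slab}
\ip{S}{v}=\ip{X_k}{v}=[-1,1]\qquad\text{for all }v\in W(S).
\end{equation}

To prove (1), let $S_1\subseteq S$ have lattice width $2$. The body associated with $S_1$ by \eqref{K} is admissible and contains $K$, so it lies in $P_k$. The argument above gives $q+X_k\subseteq S_1$ for some $q$. By \eqref{slab}, $q$ is orthogonal to $W(S)$, which spans $\R^d$ by Lemma \ref{inj}. So $q=0$.

To finish (2), let $k$ be even and $W(S)=W(X_k)$. By \eqref{points}, all vertices of $P_k$ are lattice points, so they lie in $W(S)$. Then \eqref{slab} gives $S\subseteq P_k^\circ=X_k$. \qed

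\begin{proof}[Proof of Corollary \ref{cor}]
We start with (2). Each vertex $\pm a_i$ of $X_k$ is the unique maximizer of the width direction $\pm e_i$, so $X_k$ is reduced. The $X_k$ are pairwise inequivalent because the $N_k$ are distinct. Theorem \ref{main} shows that the list is complete.

For (1), Theorem \ref{main} applies and gives $N_k\ge N_2$. So either $k=0$, or $k=2$ and $S$ is equivalent to $X_2$. The body $X_2$ is reduced and not equivalent to $X_0$, so it is a true exception.

For (3), take the lattice to be $\Z^d$. The body $C-C$ is admissible, and its nonzero lattice points correspond to the translates touching $C$. By Theorem \ref{mink} we may assume $C-C\subseteq P_k$. Then $w(C,a_i)\le1$ for all $i$, so $C$ lies in a translate of $\frac12P_k$. This parallelepiped packs with $\Z^d$ and has volume $1$, so it tiles.
\end{proof}

\begin{example}\label{sharp}
For $0<t<1$ let
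\[
H_t=\{(x,y):|x+ty|\le1,\ |tx+y|\le1,\ |x-y|\le2\},\qquad K_t=H_t\times[-1,1]^{d-2}.
\]
On $H_t$ we have $|x+y|<2$. So its lattice points are $0$, $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$, and each of its six edges has one of them in its relative interior. Thus $K_t$ is admissible and has exactly $7\cdot3^{d-2}$ lattice points. Each of its $2d+2$ facets has a lattice point in its relative interior.

It follows that no admissible body properly contains $K_t$. In particular $K_t$ lies in no admissible parallelepiped, and $\frac12K_t$ lies in no parallelepiped that tiles with $\Z^d$.

The polar $S_t=K_t^\circ$ has lattice width $2$ and $7\cdot3^{d-2}-1$ width directions. Each of its $2d+2$ vertices is the unique maximizer of a width direction. So $S_t$ is reduced, and it contains no affine cross-polytope of the same lattice width. The $S_t$ are distinct, centred at $0$ and of equal lattice width. As $\GL_d(\Z)$ is countable, they fall into uncountably many equivalence classes.
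\end{example}

\section{Proof of Theorem \ref{metric}}

We have $|W(S)|+1>\frac{23}{27}3^d$, so Theorem \ref{main} applies with $k=0$. Fix $x\in S$ and let $v$ be uniform on $\{0,\pm1\}^d$. By \eqref{slab},
\begin{equation}\label{tail}
\Pr(|\ip{x}{v}|>1)\le\varepsilon .
\end{equation}
We bound this probability from below by splitting the coordinates into blocks, following Montgomery-Smith \cite{MS}.

For a set $J$ of indices put $Z_J=\sum_{i\in J}v_ix_i$ and $\sigma_J^2=\sum_{i\in J}x_i^2$. Then $\E Z_J^2=\frac23\sigma_J^2$ and $\E Z_J^4\le3(\E Z_J^2)^2$. If $\sigma_J>0$, the Paley--Zygmund inequality gives $\Pr(Z_J^2>\frac13\E Z_J^2)\ge\frac4{27}$. By symmetry,
\begin{equation}\label{pz}
\Pr\bigl(Z_J>\tfrac{\sqrt2}3\sigma_J\bigr)\ge\tfrac2{27}.
\end{equation}
Taking all indices and using \eqref{tail}, we get $\|x\|_2^2\le\frac92$.

Let $m\ge0$ be the largest integer with $(2/27)^m>\varepsilon$. We claim that
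\[
\operatorname{dist}(x,X_0)^2\le\frac{11}{m+1}.
\]
This is clear for $m=0$, so let $m\ge1$. Order the coordinates so that $|x_1|\ge|x_2|\ge\cdots$, padding with zeros if needed. We have $\sum_{i\le m}|x_i|\le1$, since otherwise $\Pr(|\ip xv|>1)\ge3^{-m}>\varepsilon$. Hence $(x_1,\dots,x_m,0,\dots,0)\in X_0$, and $|x_i|\le1/m$ for $i>m$.

Suppose $\sum_{i>m}x_i^2\ge11/(2m)$. Then we can greedily select $m$ disjoint sets $J$ with $9/(2m^2)\le\sigma_J^2\le11/(2m^2)$. By \eqref{pz}, all $m$ sums $Z_J$ exceed $1/m$ with probability at least $(2/27)^m$. Independently, the remaining terms of $\ip xv$ have nonnegative sum with probability at least $\frac12$. By symmetry, $\Pr(|\ip xv|>1)\ge(2/27)^m$, contrary to \eqref{tail}.

So $\operatorname{dist}(x,X_0)^2\le11/(2m)\le11/(m+1)$, as claimed. The stated bound follows from $m+1\ge\ln(1/\varepsilon)/\ln13.5$ and $11\ln13.5<36$.

For optimality, put $t=(2\ln(2/\varepsilon))^{-1/2}$, $x=td^{-1/2}(1,\dots,1)$ and $S=\conv(X_0\cup\{\pm x\})$. Then $w(S)=2$. Hoeffding's inequality gives $\Pr(|\ip xv|>1)\le2e^{-1/(2t^2)}=\varepsilon$, so $|W(S)|+1\ge(1-\varepsilon)3^d$. On the other hand $\operatorname{dist}(x,X_0)\ge t-d^{-1/2}$, which tends to $t$ as $d\to\infty$. By Theorem \ref{main}(1), the normalization of $S$ is unique up to signed permutations of the coordinates, and these preserve distances. \qed

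\section{Proof of Theorem \ref{expo}}

Scale so that $w(S)=2$. Let $K$ be as in \eqref{K}, with norm $\|v\|=w(S,v)/2$. Put $A=K\cap\Z^d$ and $M=(3^n-1)/2$. By Lemma \ref{inj} and induction on $n$, the map
\[
A^n\to MK\cap\Z^d,\qquad(v_1,\dots,v_n)\mapsto\sum_i3^{i-1}v_i,
\]
is injective. The interior lattice points of $MK$ are pairwise incongruent modulo $2M$, so there are at most $(3^n-1)^d$ of them.

Since $A=-A$, for each $\sigma\in\{\pm1\}^n$ at most $(3^n-1)^d$ tuples satisfy $\|\sum_i\sigma_i3^{i-1}v_i\|<M$. But $|A|^n>2^n(3^n-1)^d$. So some tuple satisfies
\[
\Bigl\|\sum_i\sigma_i3^{i-1}v_i\Bigr\|=\sum_i3^{i-1}\qquad\text{for every }\sigma .
\]
All its entries are then nonzero, so they lie in $W(S)$. The width of $S$ in the direction $\sum_i\sigma_i3^{i-1}v_i$ is the sum of the widths of the summands. Hence a point of $S$ that maximizes this linear form maximizes each $\sigma_iv_i$. So the image of $S$ contains every vertex of the cube $\prod_i\ip S{v_i}$, and therefore equals this cube.

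Since $(3^n-1)^{1/n}\le3-3^{1-n}/n$, this applies for large $d$ whenever $|W(S)|\ge(3-\varepsilon)^d$ and $n3^{n-1}<1/\varepsilon$.

For optimality, fix a small $\varepsilon>0$, let $d$ be large, and put $m=\lceil\varepsilon^2d\rceil$. The number $b$ of integer vectors of $\ell_1$-norm at most $m$ satisfies
\[
b\le2^m\binom{d+m}m\le\exp\bigl(O(\varepsilon^2\log(1/\varepsilon))\,d\bigr).
\]
Choose a prime $p\in[4b,8b]$ and a uniformly random $c\in(\Z/p\Z)^d$. Let $\Lambda=\{x\in\Z^d:\ip cx=0\bmod p\}$. With probability at least $\frac34$, all nonzero vectors of $\Lambda$ have $\ell_1$-norm greater than $m$. The events $\pm x\in\Lambda$, for pairs $\pm x\in\{0,\pm1\}^d\setminus\{0\}$, have probability $1/p$ and are pairwise independent. By Chebyshev's inequality we may therefore also assume that $\Lambda$ contains at least $(3^d-1)/(2p)\ge(3-\varepsilon)^d$ nonzero points of $\{0,\pm1\}^d$.

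Now let $\|x\|$ be the average of the $m$ largest numbers $|x_j|$. Nonzero vectors of $\Lambda$ have norm at least $1$, with equality exactly on $\{0,\pm1\}^d$. Let $S$ be the polar of the unit ball, and measure its widths along $\Lambda$. (A linear change of coordinates turns $\Lambda$ into $\Z^d$.) Then $S$ has at least $(3-\varepsilon)^d$ width directions.

Suppose that width directions $v_1,\dots,v_n$ map $S$ onto $[-1,1]^n$. Then $\|\sum_i\sigma_iv_i\|=n$ for each $\sigma\in\{\pm1\}^n$. So for each $\sigma$, at least $m$ coordinates $j$ satisfy $(v_{1j},\dots,v_{nj})=\pm\sigma$. Hence $2^{n-1}m\le d$, which gives $n\le1+2\log_2(1/\varepsilon)$. \qed

\end{document}
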